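\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\AI}{A_\infty}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title[Floer cohomology rings of Lagrangian tori]
{Floer cohomology rings of Lagrangian tori\\ in closed symplectic manifolds}
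\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Floer cohomology rings of Lagrangian tori in arbitrary closed symplectic manifolds, without assuming that the torus is monotone, toric or unobstructed. Let $W_\lambda$ be the leading term of the count of Maslov index two discs, and suppose that discs of non-positive Maslov index have larger area than those counted by $W_\lambda$. If the critical locus of $W_\lambda$ has dimension at most one, the torus is shown to be weakly unobstructed. Each isolated critical point of $W_\lambda$ gives weak bounding cochains for which the Floer cohomology ring is the Clifford algebra of the Hessian of a corrected potential, and the $\AI$-algebra is the endomorphism algebra of a Koszul matrix factorization. The same description holds for the fibers of every compact toric manifold, with bulk deformation and at degenerate critical points. Applications are given to blow-ups and to tori near Lagrangian three-spheres.
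\end{abstract}

\maketitle

\section{Introduction}
Mirror symmetry predicts that the Floer theory of a Lagrangian torus $L$ is governed by one function, the potential which counts holomorphic discs of Maslov index two. In a general symplectic manifold there is a difficulty even in stating this. Discs of Maslov index zero or less contribute to the curvature $m_0$ of the $\AI$-algebra of Fukaya, Oh, Ohta and Ono \cite{FOOO1}. Floer cohomology is not defined until their contribution has been cancelled by a weak bounding cochain, and such a cochain need not exist.

In \cite{C}, Cho proved that the Floer cohomology ring of a torus fiber in a convex toric Fano manifold, when non-zero, is the Clifford algebra of the Hessian of the potential. This was extended to compact toric manifolds with Morse potential in \cite{FOOO4}, and to monotone tori in \cite{BC}, \cite{Sh}. For monotone tori, Smith \cite{Sm} determined the whole $\AI$-algebra from the potential. Charest and Woodward \cite{CW} found tori with non-zero Floer cohomology in small blow-ups and reverse flips of rational symplectic manifolds, and further Clifford algebras were computed in \cite{X}. In these works the obstruction vanishes because Maslov indices are positive, or because a torus acts, on the manifold itself or on pieces of a degeneration. Other criteria for unobstructedness use an anti-symplectic involution \cite{So}, or an isotopy to an unobstructed Lagrangian \cite{Y}.

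In this paper we show that the smallest discs of Maslov index two can remove the obstruction by themselves. Let $L$ be a Lagrangian torus in a closed symplectic manifold of dimension $2n$, and let $\lambda$ be the least area for which the disc count
$$W_\lambda(Y)=\sum_{\mu(\beta)=2,\ \omega(\beta)=\lambda} n_\beta\, Y^{\partial\beta}$$
is a non-constant Laurent polynomial. Assume that non-constant stable discs of Maslov index at most zero have area greater than $\lambda$. Nothing else is assumed about the discs of larger area. We prove that $L$, with a local system $\rho\in(\CC^*)^n$, is weakly unobstructed whenever the critical locus of $W_\lambda$ has dimension at most one at $\rho$. In fact it carries an $n$-parameter family of weak bounding cochains, whose potential $P$ is a correction of the disc count.

Then we show that the Floer cohomology ring is the Clifford algebra of the Hessian of $P$ at each critical point of $P$, degenerate or not, and is zero at all other points of the family. An isolated critical point of $W_\lambda$ of Milnor number $N$ gives $N$ critical points of $P$, counted with multiplicity. In particular it makes $L$ non-displaceable. These statements form Corollary \ref{cor:main}. They follow from Theorem \ref{main}, which allows bulk deformations and derivatives of the potential of different orders, and which covers the fibers of all compact toric manifolds.

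We also determine the higher products. The $\AI$-algebra of each member of the family is quasi-isomorphic to the endomorphism algebra of a Koszul matrix factorization of $P$ (Theorem \ref{thm:mf}). Thus Smith's description holds without monotonicity. For toric manifolds this computes the $\AI$-algebras of the fibers which split-generate the Fukaya category in \cite{AFOOO}.

As applications, a monotone torus whose potential has an isolated critical point remains non-displaceable after any number of small blow-ups at suitable points. The small monotone tori near a Lagrangian three-sphere are weakly unobstructed in every closed symplectic six-manifold, a problem raised by Sun \cite{Su}. Two algebraic examples show that neither the strict inequality of areas nor the bound on the dimension can be relaxed within the class of $\AI$-algebras that we consider.

The method is to compare the Floer differential with the Koszul differential of the potential. The obstruction is approximately a Koszul cycle of degree at least two, and the Koszul complex is exact in those degrees. Exactness of this complex was used by Seidel \cite{Se} and Efimov \cite{E}, together with Kontsevich formality, to put $\AI$-structures on exterior algebras into normal form, and we take the idea from them. The relation between discs of non-positive index and higher polyvector fields is studied by Auroux \cite{A}. The new point here is the construction of bounding cochains in Sections \ref{sec:obs} and \ref{sec:bc}. Once they exist, the computation of the ring follows \cite{C}, \cite{FOOO5}, \cite{Sh}, and that of the higher products adapts \cite{CHL}, \cite{Sm}.

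\section{$\AI$-algebra of a Lagrangian torus}\label{sec:ai}
In this section we fix notation and state the results from Floer theory that we use.

For a complex vector space $U$, let $\widehat U$ be the space of formal sums $y=\sum u_iT^{\lambda_i}$ with $u_i\in U$ and $0\le\lambda_i\to\infty$. We write $v(y)$ for the least exponent occurring in $y$. The coefficient $\bar y$ of $T^0$ is the \emph{reduction} of $y$. The space $\widehat U$ is complete with respect to $v$. The Novikov ring is $\Lambda_0=\widehat\CC$, with maximal ideal $\Lambda_+$. Its fraction field $\Lambda$ is algebraically closed \cite[Lemma A.1]{FOOO2}.

We write $y\equiv z \bmod T^s$ if $v(y-z)\ge s$. Two linear maps are congruent modulo $T^s$ if their difference raises $v$ by at least $s$. A map $\widehat U\to\widehat{U'}$ is \emph{gapped} if it belongs to $\widehat{\Hom_\CC(U,U')}$.

\begin{lemma}\label{lift}
\begin{enumerate}
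\item A gapped map with invertible reduction is invertible and preserves $v$.
\item A gapped chain map between $\ZZ/2$-graded complexes with gapped differentials is a quasi-isomorphism if its reduction is one.
\end{enumerate}
\end{lemma}
\begin{proof}
The inverse in (1) is given by a geometric series. For (2), let $d$ be the differential of the mapping cone and let $h$ be a contraction of its reduction. The chain map $dh+hd$ is null-homotopic, and is invertible by (1). Hence the cone is acyclic.
\end{proof}

Let $L$ be a Lagrangian torus in a closed symplectic manifold $(M,\omega)$ of dimension $2n$. Fix a spin structure on $L$, a compatible almost complex structure $J$, and a local system $\rho:H_1(L;\ZZ)\to\CC^*$. Put $E=H^*(L;\CC)$, $V=H^1(L;\CC)$ and $A=\widehat E$. Stable discs are allowed to have sphere components.

\begin{theorem}[\cite{FOOO1}, \cite{F}]\label{thm:fooo}
There are operations $m_k=\sum_\beta \rho(\partial\beta)T^{\omega(\beta)}m_{k,\beta}$ on $A$, for $k\ge0$, which satisfy
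\begin{equation}\label{ai}
\sum_{i,j}(-1)^{\epsilon_i}m_{k-j+1}(y_1,\dots,y_i,m_j(y_{i+1},\dots,y_{i+j}),\dots,y_k)=0,
\end{equation}
where $\epsilon_i=\sum_{l\le i}(|y_l|-1)$, and which have the following properties.
\begin{enumerate}
\item[(A1)] The map $m_k$ has parity $k$. All exponents of $T$ lie in a discrete monoid independent of $k$.
\item[(A2)] The class $\one\in H^0(L)$ is a strict unit: $m_2(\one,y)=(-1)^{|y|}m_2(y,\one)=y$, and $m_k(\dots,\one,\dots)=0$ for $k\ne2$.
\item[(A3)] We have $\bar m_k=0$ for $k\ne2$ and $\bar m_2(y,z)=(-1)^{|y|}y\wedge z$, where $(E,\wedge)$ is the exterior algebra on $V$.
\item[(A4)] The map $m_{k,\beta}$ has degree $2-k-\mu(\beta)$, and vanishes unless $\beta$ is a sum of classes of stable $J$-holomorphic discs.
\item[(A5)] For $\beta\neq0$ and $y\in V$, $m_{k,\beta}(y,\dots,y)=\frac1{k!}(\partial\beta\cdot y)^k\,m_{0,\beta}$.
\end{enumerate}
\end{theorem}

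Property (A3) is obtained by forming the canonical model with a flat metric on $L$, for which harmonic forms are closed under products. With the signs of \cite{FOOO1}, our $\wedge$ is the opposite of the cup product. For $\mu(\beta)=2$ we write $m_{0,\beta}=n_\beta\one$. If $\beta$ has the least area among non-constant stable discs, and is represented only by regular discs with smooth domain, then $n_\beta$ is the usual count of discs through a generic point of $L$.

Properties (A1)--(A3) also hold after a bulk deformation by a class in $H^{\rm even}(M;\Lambda_+)$, and for the toric models with bulk of \cite{FOOO2}, \cite{FOOO3}. Our proofs use only these three properties, except in Corollary \ref{cor:main} and its applications.

An odd element $b\in A$ with $\bar b=0$ deforms the operations to
\begin{equation}\label{deform}
m_k^b(y_1,\dots,y_k)=\sum m(b,\dots,b,y_1,b,\dots,b,y_k,b,\dots,b),
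\end{equation}
which again satisfy (\ref{ai}) and (A1)--(A3). It is a \emph{weak bounding cochain} if $m_0^b\in\Lambda_0\one$. Then $(m_1^b)^2=0$, and the cohomology is the Floer cohomology $HF(L,b;\Lambda_0)$. As in \cite{C}, we give it the associative product
$$\widetilde m_2(y,z)=(-1)^{|y|(|z|+1)}m_2^b(y,z).$$
If $\phi$ is a Hamiltonian diffeomorphism with $\phi(L)$ transverse to $L$, then $L\cap\phi(L)$ has at least $\dim_\Lambda HF(L,b;\Lambda)$ points \cite{FOOO1}, \cite{FOOO3}.

Now we let $b$ vary. Choose a basis $e_1,\dots,e_n$ of $V$, and put
$$\bar R=\CC[[x_1,\dots,x_n]],\qquad R=\widehat{\bar R},\qquad A_R=R\otimes E,\qquad \xx=\sum x_ie_i.$$
We write $\partial_i=\partial/\partial x_i$, and $(x)$ for the ideal generated by the $x_i$. Elements of $R$ can be evaluated at any $\xi\in\Lambda_+^n$, and $x\mapsto x+\xi$ defines an automorphism of $R$ which reduces to the identity.

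An odd element $b\in A_R$ is \emph{admissible} if $\bar b\in(x)\otimes E$. For such $b$, each coefficient of $T$ in (\ref{deform}) converges $(x)$-adically, so $m^b$ is a strictly unital $\AI$-structure over $R$. It has the same reduction as $m$, because $E$ is graded commutative. For admissible $b$ and $c$ we have
\begin{equation}\label{three}
m_1^b(m_0^b)=0,\qquad m_1^b(\partial_ib)=\partial_im_0^b,\qquad m_0^{b+c}=\sum_{k\ge0}m_k^b(c,\dots,c).
\end{equation}
The first identity is (\ref{ai}) with no inputs, and the other two follow from (\ref{deform}).

\begin{definition}
A \emph{chart} is an odd element $b\in A_R$ with $\bar b=\xx$. It is a \emph{bounding chart}, with \emph{potential} $P\in R$, if $m_0^b=P\one$.
\end{definition}

A bounding chart gives a weak bounding cochain $b(\xi)$ for every $\xi\in\Lambda_+^n$. The chart $\xx$ need not be bounding. We write
\begin{equation}\label{WO}
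m_0^{\xx}=W\one+O,\qquad W\in R,\quad O\in R\otimes E^{\ge2},\qquad \nu=v(O).
\end{equation}
Without bulk deformation, (A4) and (A5) give
\begin{equation}\label{Wformula}
W=\sum_{\mu(\beta)=2}n_\beta\,\rho(\partial\beta)\,e^{\partial\beta\cdot\xx}\,T^{\omega(\beta)},
\end{equation}
and $O$ is a sum over the non-zero classes with $\mu(\beta)\le0$.

\section{Obstructions}\label{sec:obs}
In this section we state our assumption on $W$ and $O$, and prove the two estimates which are needed to cancel $O$.

\begin{assumption}\label{assump}
One of the following holds.
\begin{enumerate}
\item[(I)] $O=0$.
\item[(II)] We have $n\ge2$, and for some basis of $V$ we can write $\partial_iW=T^{a_i}f_i$, with $f_i\in R$ and $0<a_1\le\dots\le a_n$, so that
$$\nu>2a_{n-1}-a_1,$$
and so that either $\bar f_1,\dots,\bar f_{n-1}$ is a regular sequence in $(x)\subset\bar R$, or $\bar f_1$ is a unit.
\end{enumerate}
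\end{assumption}

The equations $\bar f_i=0$ are analogues of the leading term equations of \cite{FOOO2}. When all $a_i$ equal $\lambda$, the inequality reads $\nu>\lambda$.

\subsection{Operations of small energy}
The first estimate says that the curvature on degree one classes controls the operations on all odd classes. We use the Hochschild--Kostant--Rosenberg theorem for the exterior algebra (see \cite{Se}, \cite{Sm}). It states that
\begin{equation}\label{hkr}
\prod_{k\ge0}\Hom(E^{\otimes k},E)\longrightarrow\bar R\otimes E,\qquad \varphi\longmapsto\sum_k\varphi_k(\xx,\dots,\xx)
\end{equation}
is a quasi-isomorphism from the Hochschild complex of $E$ to $\bar R\otimes E$ with the zero differential.

\begin{lemma}\label{small}
Suppose that $m_0^{\xx}\equiv w\one\bmod T^\lambda$ for a constant $w\in\Lambda_+$. Then for every admissible $b$, every odd $c\in A_R$ and every $k\ge1$,
$$v\big(m_k^b(c,\dots,c)\big)\ge\lambda+k\,v(c).$$
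\end{lemma}
\begin{proof}
By (A2), subtracting $w\one$ from $m_0$ preserves (\ref{ai}), and it does not change $m_k^b$ for $k\ge1$. So we may assume $w=0$. Let $G$ be a discrete monoid containing the exponents of $m$.

Let $g=(g_k)_{k\ge1}$ be a sequence of multilinear maps on $A$ of parity $1-k$, with exponents in $G$ and reduction $(\id,0,0,\dots)$. There is a unique $\AI$-structure $m'$ for which $g$ is a homomorphism from $m$ to $m'$. For admissible $b$, the element $b'=\sum g_k(b,\dots,b)$ has the same reduction as $b$, and
$$(m')_0^{b'}=\sum g(b,\dots,b,m_0^b,b,\dots,b).$$
The right side is the image of $m_0^b$ under a gapped map which reduces to the identity. Hence
\begin{equation}\label{samev}
v\big((m')_0^{b'}\big)=v(m_0^b).
\end{equation}

We claim that $g$ can be chosen with $m'\equiv\bar m\bmod T^\lambda$. Suppose that $m'=\bar m+T^s\varphi+(\text{higher terms})$, with $s\in G$ and $0<s<\lambda$. The coefficient of $T^s$ in (\ref{ai}) says that $\varphi$ is a Hochschild cocycle. Take $b=\xx$. Since $b'$ is odd, $\bar m_2(b',b')=-b'\wedge b'=0$. So the coefficient of $T^s$ in $(m')_0^{b'}$ is $\sum\varphi_k(\xx,\dots,\xx)$, and this vanishes by (\ref{samev}) and the hypothesis.

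By (\ref{hkr}), $\varphi$ is the coboundary of a cochain $\psi$. We may take $\psi_0=0$, since $E$ is graded commutative and so cochains of length zero are closed. Composing $g$ with $\id\pm T^s\psi$, with the appropriate sign, removes the term $T^s\varphi$ and leaves the lower terms unchanged. As $G\cap(0,\lambda)$ is finite, the claim follows.

For this $g$ and any admissible $b$, we have $(m')_0^{b'}\equiv-b'\wedge b'=0\bmod T^\lambda$. Hence $v(m_0^b)\ge\lambda$ by (\ref{samev}). The same argument applies after adjoining a formal variable $t$ to $\bar R$. For $c\neq0$, apply it to $b+tT^{-v(c)}c$ and take the coefficient of $t^k$.
\end{proof}

\subsection{The Koszul complex}
Let $\iota_i$ be the odd derivation of $E$ with $\iota_ie_j=\delta_{ij}$, and for $S\in R$ put $\iota_{dS}=\sum(\partial_iS)\iota_i$. The second estimate bounds a contracting homotopy for $\iota_{dW}$. We begin with a division lemma.

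\begin{lemma}\label{division}
Let $f_1,\dots,f_r\in R$ have reductions which form a regular sequence in $(x)$. Let $Z\subset\bar R$ be a linear complement to the ideal $(\bar f_1,\dots,\bar f_r)$. Then $\sum q_\alpha t^\alpha\mapsto\sum q_\alpha f^\alpha$, for $q_\alpha\in Z$, extends to a gapped isomorphism
$$\widehat{Z[[t_1,\dots,t_r]]}\longrightarrow R$$
which preserves $v$ and takes multiplication by $t_i$ to multiplication by $f_i$.
\end{lemma}
\begin{proof}
Expand $f^\alpha$ in powers of the elements $f_i-\bar f_i$, which have positive valuation. The coefficient of each such power in $\sum q_\alpha f^\alpha$ converges $(x)$-adically, so the map is well defined and gapped.

Put $I=(\bar f_1,\dots,\bar f_r)$. By regularity, $I^j/I^{j+1}$ is free over $\bar R/I$ on the monomials $\bar f^\alpha$ of degree $j$. Also $\bar R$ is $I$-adically complete. Hence the reduction of the map is bijective, and Lemma \ref{lift} applies.
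\end{proof}

Put $K^j=\Lambda\otimes_{\Lambda_0}R\otimes E^j$. For $I=\{i_1<\dots<i_j\}$ we write $e_I=e_{i_1}\wedge\dots\wedge e_{i_j}$.

\begin{lemma}\label{homotopy}
In case {\rm (II)}, put $\kappa=a_{n-1}$ and $\iota=\iota_{dW}$. There are $\Lambda$-linear maps $h:K^j\to K^{j+1}$, for $j\ge1$, such that $v(hy)\ge v(y)-\kappa$ and
$$\iota h+h\iota=\id\quad\text{on } K^j \text{ for } j\ge2.$$
\end{lemma}
\begin{proof}
If $\bar f_1$ is a unit, take $hy=T^{-a_1}f_1^{-1}e_1\wedge y$. Otherwise apply Lemma \ref{division} to $f_1,\dots,f_{n-1}$, and write
$$\iota=\iota'+\iota'',\qquad \iota'=\sum_{i<n}T^{a_i}t_i\iota_i,\qquad \iota''=(\partial_nW)\iota_n.$$
For a monomial $y=qt^\alpha e_I$ with $q\in Z$, let $l$ be the least index less than $n$ such that $\alpha_l>0$ or $l\in I$. It exists whenever $|I|\ge2$. Put
$$h'y=T^{-a_l}t_l^{-1}\,e_l\wedge y$$
if $l$ exists and $l\notin I$, and put $h'y=0$ otherwise. Then $h'$ lowers $v$ by at most $\kappa$.

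We check that $(\iota'h'+h'\iota')y=y$ when $l$ exists. All terms of $\iota'y$ have the same index $l$ as $y$. If $l\notin I$, then $h'\iota'y=T^{-a_l}t_l^{-1}e_l\wedge\iota'y$ and $\iota'h'y=y-h'\iota'y$. If $l\in I$, then $h'y=0$. In that case $h'$ takes the term $T^{a_l}t_l\iota_ly$ of $\iota'y$ to $y$, and kills the other terms.

Hence $U=\iota h'+h'\iota$ equals $\id+B$ in degrees at least two, where $B=\iota''h'+h'\iota''$. The map $B$ does not lower $v$, since $a_n\ge\kappa$. It kills the monomials without $e_n$, and its image does not involve $e_n$. So $B^2=0$, and $U^{-1}=\id-B$ in degrees at least two. Since $U$ commutes with $\iota$, the map $h=(\id-B)h'$ satisfies $\iota h+h\iota=U^{-1}U=\id$ in those degrees.
\end{proof}

\section{Weak bounding cochains}\label{sec:bc}
In this section we correct $\xx$ to a bounding chart. The following example shows what kind of correction to expect.

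\begin{example}\label{ex:cubic}
Let $A$ be the $\Lambda_0$-algebra on three anticommuting odd generators with $e_i^2=T^\lambda$, where $\lambda>0$. The element $\gamma=e_1e_2e_3$ commutes with each $e_i$, and $\gamma^2=-T^{3\lambda}$. For $s\ge0$ put
$$m_0=-T^{2s}\gamma^2,\qquad m_1(y)=-T^s[\gamma,y],\qquad m_2(y,z)=(-1)^{|y|}yz,$$
where the bracket is the graded commutator, and put $m_k=0$ for $k\ge3$. This structure satisfies (A1)--(A3), and $m_0^b=-(b+T^s\gamma)^2$. Hence
$$W=T^{3\lambda+2s}-T^\lambda\sum x_i^2,\qquad O=-2T^{\lambda+s}(x_1e_2e_3+x_2e_3e_1+x_3e_1e_2).$$
No non-zero class of degree one is a weak bounding cochain. But $O=\iota_{dW}(T^s\gamma)$, and for $s>0$ the corrected chart $\xx-T^s\gamma$ is bounding.
\end{example}

To do this in general, we compare $m_1^b$ with the Koszul differential.

\begin{definition}
For a chart $b$, put $u_i=\partial_ib$ and $y*z=(-1)^{|y|}m_2^b(y,z)$. Define an $R$-linear map $\Theta:R\otimes E\to A_R$ by $\Theta(\one)=\one$ and
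$$\Theta(e_I)=u_{i_1}*(u_{i_2}*(\cdots*u_{i_j})).$$
\end{definition}

\begin{prop}\label{theta}
The map $\Theta$ is an isomorphism which preserves $v$ and parity. If $m_0^b\equiv S\one\bmod T^s$, with $S\in R$ and $0<s\le\infty$, then
$$\Theta^{-1}m_1^b\,\Theta\equiv\iota_{dS}\mod T^s.$$
\end{prop}
\begin{proof}
Since $\bar u_i=e_i$ and $*$ reduces to $\wedge$, the reduction of $\Theta$ is the identity. This gives the first statement.

Put $D=m_1^b$. By (A2) and (\ref{three}), $D\one=0$ and $Du_i\equiv(\partial_iS)\one\bmod T^s$. In the relation (\ref{ai}) for $m^b$ with two inputs, the curvature enters only through $m_3^b$, which vanishes when an input is a multiple of $\one$. Hence
$$D(y*z)\equiv Dy*z+(-1)^{|y|}y*Dz\mod T^s.$$
It follows that $D(u_i*z)\equiv(\partial_iS)z-u_i*Dz$. Induction on $|I|$ now gives $D\Theta(e_I)\equiv\Theta(\iota_{dS}e_I)\bmod T^s$.
\end{proof}

\begin{theorem}\label{thm:bc}
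Under Assumption \ref{assump}, there is a bounding chart $b$ whose potential satisfies $P\equiv W\bmod T^\nu$. In case {\rm (I)} it is $\xx$, and in case {\rm (II)} it satisfies $b\equiv\xx\bmod T^{\nu-a_{n-1}}$.
\end{theorem}
\begin{proof}
We may assume that $O\ne0$, so that (II) holds. Let $\kappa$, $\iota$, $h$ be as in Lemma \ref{homotopy}, and put $\delta=\nu-2\kappa+a_1$. Then $0<\delta\le\nu-\kappa$. Since $v(\partial_iW)\ge a_1$ for all $i$ and $\nu>a_1$, we have $m_0^{\xx}\equiv W(0)\one\bmod T^{a_1}$. So Lemma \ref{small} applies with $\lambda=a_1$.

Suppose that $s\ge\nu$ and that $b$ is a chart with
\begin{equation}\label{step}
m_0^b=S\one+O_b,\qquad S\in R,\qquad v(S-W)\ge\nu,\qquad v(O_b)\ge s.
\end{equation}
This holds for $b=\xx$ and $s=\nu$. We will change $b$ so that it holds with $s+\delta$ in place of $s$.

Put $D'=\Theta^{-1}m_1^b\Theta$. Since $m_0^b\equiv W\one\bmod T^\nu$, Proposition \ref{theta} gives $D'\equiv\iota\bmod T^\nu$. Write
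$$o=\Theta^{-1}(O_b)=o_0\one+o',$$
where $o_0\in R$ and $o'$ has only components of even degree at least two. Both $o_0$ and $o'$ have valuation at least $s$. The first identity in (\ref{three}) gives $D'o=0$. Hence $\iota o'=(\iota-D')o$, and
\begin{equation}\label{almost}
v(\iota o')\ge s+\nu.
\end{equation}

Now put $z=ho'$ and $c=-\Theta z$. These elements are odd and have valuation at least $s-\kappa>0$, so $b+c$ is a chart. By (\ref{three}),
\begin{equation}\label{newcurv}
m_0^{b+c}=S\one+\Theta(o-D'z)+\sum_{k\ge2}m_k^b(c,\dots,c).
\end{equation}
By Lemma \ref{homotopy},
$$o-D'z=o_0\one+h\iota o'+(\iota-D')z.$$
Each of the last two terms has valuation at least $s+\nu-\kappa\ge s+\delta$; for the first of them we use (\ref{almost}). By Lemma \ref{small}, the sum in (\ref{newcurv}) has valuation at least
$$a_1+2(s-\kappa)\ge s+\delta.$$
Therefore $m_0^{b+c}\equiv(S+o_0)\one\bmod T^{s+\delta}$. As $v(o_0)\ge s\ge\nu$, the chart $b+c$ satisfies (\ref{step}) with $s+\delta$.

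We repeat this step for $s=\nu,\nu+\delta,\nu+2\delta,\dots$. At each step $b$ changes by an element of valuation at least $s-\kappa$, and $S$ by an element of valuation at least $s$. So they converge, to a chart $b$ and an element $P\in R$. Since $v(m_0^b-m_0^{b'})\ge v(b-b')$ for any two charts, the limit satisfies $m_0^b=P\one$. The two congruences follow from the same estimates.
\end{proof}

\section{Computation of the ring structure}\label{sec:ring}
Let $b$ be a bounding chart with potential $P$. We first compute the differential and the anticommutators of the elements $u_i=\partial_ib$.

\begin{prop}\label{anti}
We have $m_1^b\,\Theta=\Theta\,\iota_{dP}$, and
$$m_2^b(u_i,u_j)+m_2^b(u_j,u_i)=(\partial_i\partial_jP)\one-m_1^b(\partial_i\partial_jb).$$
\end{prop}
\begin{proof}
The first identity is Proposition \ref{theta} with $s=\infty$. The second is obtained by applying $\partial_j$ to $m_1^b(u_i)=(\partial_iP)\one$.
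\end{proof}

For a symmetric $n\times n$ matrix $Q$ over $\Lambda_0$, possibly degenerate, the \emph{Clifford algebra} $Cl(Q)$ is the $\Lambda_0$-algebra with odd generators $X_1,\dots,X_n$ and relations $X_iX_j+X_jX_i=Q_{ij}$. We can now prove our main theorem.

\begin{theorem}\label{main}
Let $L$ be a Lagrangian torus in a closed symplectic manifold, with a local system and possibly a bulk deformation, which satisfies Assumption \ref{assump}. Then $L$ has a family of weak bounding cochains $b(\xi)$, $\xi\in\Lambda_+^n$, with potential $P\equiv W\bmod T^\nu$, for which the following hold.
\begin{enumerate}
\item If $dP(\xi)\ne0$, then $HF(L,b(\xi);\Lambda)=0$.
\item If $dP(\xi)=0$, then $HF(L,b(\xi);\Lambda_0)$ is free of rank $2^n$, and $X_i\mapsto u_i(\xi)$ defines a ring isomorphism
$$Cl(Q)\cong\big(HF(L,b(\xi);\Lambda_0),\widetilde m_2\big),\qquad Q_{ij}=\frac{\partial^2P}{\partial x_i\partial x_j}(\xi).$$
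\item Suppose that $\partial_iW=T^{a_i}f_i$ with $f_i\in R$ and $a_i<\nu$ for all $i$, and that $N=\dim_\CC\bar R/(\bar f_1,\dots,\bar f_n)$ is finite and positive. Then $P$ has exactly $N$ critical points in $\Lambda_+^n$, counted with multiplicity. If $N=1$, then $Q$ is non-degenerate over $\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the chart of Theorem \ref{thm:bc} and evaluate Proposition \ref{anti} at $\xi$. The Floer complex is then isomorphic to the Koszul complex of the elements $\partial_iP(\xi)\in\Lambda_0$. If one of them is non-zero, this complex is acyclic over $\Lambda$. This proves (1).

If they all vanish, then $m_1^{b(\xi)}=0$, so the Floer cohomology is $A$. On odd elements $\widetilde m_2$ agrees with $m_2^{b(\xi)}$. Hence Proposition \ref{anti} shows that $X_i\mapsto u_i(\xi)$ defines a homomorphism $Cl(Q)\to A$. The ordered monomials $X_{i_1}\cdots X_{i_j}$ span $Cl(Q)$. Up to sign, they are sent to the elements $\Theta(e_I)(\xi)$, which form a basis of $A$. This proves (2).

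For (3), the congruence $P\equiv W\bmod T^\nu$ gives $\partial_iP=T^{a_i}p_i$ with $p_i\in R$ and $\bar p_i=\bar f_i$. These $n$ reductions generate an $(x)$-primary ideal, so they form a regular sequence. By Lemma \ref{division}, $R/(p_1,\dots,p_n)$ is a free $\Lambda_0$-module of rank $N$. Its tensor product with $\Lambda$ is the Jacobian algebra of $P$. This algebra has dimension $N$, and is a product of local algebras indexed by its homomorphisms $\chi$ to $\Lambda$. The dimensions of these factors are the multiplicities in the statement.

It remains to identify the homomorphisms $\chi$ with critical points. Since $R/(p_1,\dots,p_n)$ is finite over the valuation ring $\Lambda_0$, we have $\chi(R)\subset\Lambda_0$. A power of $x_i$ lies in $(p_1,\dots,p_n)+\Lambda_+R$, so $\xi_i=\chi(x_i)$ belongs to $\Lambda_+$. For every $j$, an element $f\in R$ is the sum of a polynomial over $\Lambda_0$ and an element of $(x)^jR$. Hence $v(\chi(f)-f(\xi))\ge j\min_iv(\xi_i)$ for all $j$. So $\chi$ is evaluation at $\xi$, and $dP(\xi)=0$. Conversely, evaluation at a critical point is such a homomorphism.

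Finally, $T^{-a_i}Q_{ij}$ reduces to $\partial_j\bar f_i(0)$, and this matrix is invertible when $N=1$.
\end{proof}

The theorem takes a simple form when only the smallest discs are known. We take no bulk deformation, and we regard $\rho$ as a point of $(\CC^*)^n$.

\begin{corollary}\label{cor:main}
Let $L$ be a Lagrangian torus in a closed symplectic manifold. Let $\lambda$ be the least area for which
$$W_\lambda(Y)=\sum_{\mu(\beta)=2,\ \omega(\beta)=\lambda}n_\beta Y^{\partial\beta}$$
is non-constant. Suppose that every non-constant stable $J$-holomorphic disc of Maslov index at most zero has area greater than $\lambda$.
\begin{enumerate}
\item If the critical locus of $W_\lambda$ has dimension at most one at $\rho$, or does not contain $\rho$, then $(L,\rho)$ is weakly unobstructed, and {\rm (1)} and {\rm (2)} of Theorem \ref{main} hold.
\item If $\rho$ is an isolated critical point of Milnor number $N$, then $P$ has $N$ critical points in $\Lambda_+^n$, counted with multiplicity. At each of them the Floer cohomology ring is $Cl(Q)$, where
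$$Q_{ij}=T^\lambda\Big(Y_i\frac{\partial}{\partial Y_i}Y_j\frac{\partial}{\partial Y_j}W_\lambda\Big)(\rho)+(\text{higher terms}).$$
In particular $L$ is non-displaceable, and it meets each transverse Hamiltonian image in at least $2^n$ points.
\end{enumerate}
\end{corollary}
\begin{proof}
If a non-zero class with $\mu(\beta)\le0$ is a sum of classes of non-constant stable discs, then one of the summands has Maslov index at most zero. So (A4) and (A1) give $\nu>\lambda$. By (\ref{Wformula}), $\partial_iW=T^\lambda f_i$ with $\bar f_i=\partial_i\big(W_\lambda(\rho e^x)\big)$. We take all $a_i$ equal to $\lambda$.

If $n=1$, then $O=0$. Let $n\geq 2$. If $\rho$ is not critical, then $\bar f_1$ is a unit for a suitable basis. Otherwise the $\bar f_i$ generate an ideal of height at least $n-1$ in the regular local ring $\bar R$. By prime avoidance, $n-1$ generic linear combinations of them form a regular sequence. These combinations are $\bar f_1,\dots,\bar f_{n-1}$ for another basis of $V$. Thus Assumption \ref{assump} holds, and both statements follow from Theorem \ref{main}.
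\end{proof}

\begin{remark}
The theorem describes the Floer cohomology of the cochains $b(\xi)$. We make no claim about weak bounding cochains outside this family.
\end{remark}

\section{Higher products and matrix factorizations}\label{sec:mf}
In this section we show that the potential determines all the higher products. We use the localized mirror functor of Cho, Hong and Lau \cite{CHL}, as Smith \cite{Sm} did for monotone tori. The filtration by Maslov index used there is not available, and the energy filtration takes its place.

Let $b$ be a bounding chart with potential $P$, and let $\xi\in\Lambda_+^n$. Since $\bar P=0$, we can write $P(\xi+x)-P(\xi)=\sum x_iP_i$ with $P_i\in R$ and $\bar P_i=0$. The \emph{Koszul matrix factorization} is
$$\KK=R\otimes E,\qquad d_\KK(y)=-\xx\wedge y-\sum P_i\,\iota_iy,$$
and $d_\KK^2=P(\xi+x)-P(\xi)$. Up to signs and a shift, it is the stabilization of the origin studied in \cite{D}. We regard the differential graded algebra $\End_R(\KK)$ as an $\AI$-algebra by $m_1=[d_\KK,\,\cdot\,]$ and $m_2(\phi,\psi)=(-1)^{|\phi|}\phi\psi$.

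\begin{theorem}\label{thm:mf}
There is a unital $\AI$-quasi-isomorphism over $\Lambda_0$
$$\big(A,\{m_k^{b(\xi)}\}_{k\ge1}\big)\longrightarrow\End_R(\KK).$$
In particular, in Theorem \ref{main} the $\AI$-algebra of $(L,b(\xi))$ is determined up to quasi-isomorphism by the Taylor series of $P$ at $\xi$.
\end{theorem}
\begin{proof}
Replace $m$ by $m^{b(\xi)}$ with its scalar curvature removed, $b$ by $b(\xi+x)-b(\xi)$, and $P$ by $P(\xi+x)-P(\xi)$. Thus we may assume that $\xi=0$, $m_0=0$, $b(0)=0$ and $P(0)=0$.

For $k\ge0$ and $y_1,\dots,y_k\in A$, define an $R$-linear endomorphism of $A_R$ by
$$\Phi_k(y_1,\dots,y_k)(z)=\sum_{l\ge0}m_{k+1+l}(y_1,\dots,y_k,z,b,\dots,b).$$
It has parity $\epsilon_k+1$. Apply (\ref{ai}) to $(y_1,\dots,y_k,z,b,\dots,b)$ and sum over the number of entries $b$. The inner operations which involve only $b$ add up to $P\one$, and by (A2) they contribute only when $k=0$. For $k=0$ we obtain $\Phi_0^2=P$. For $k\ge1$ we obtain
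\begin{multline*}
\sum_{i,j}(-1)^{\epsilon_i}\Phi_{k-j+1}(y_1,\dots,y_i,m_j(y_{i+1},\dots,y_{i+j}),\dots,y_k)\\
=-\sum_{i=0}^k(-1)^{\epsilon_i}\Phi_i(y_1,\dots,y_i)\,\Phi_{k-i}(y_{i+1},\dots,y_k).
\end{multline*}
Hence $\FF=(A_R,-\Phi_0)$ is a matrix factorization of $P$. On the right side, the terms $i=0,k$ give $[d_\FF,\Phi_k]$, and the others give $m_2(\Phi_i,\Phi_{k-i})$. So $(\Phi_k)_{k\ge1}$ is an $\AI$-homomorphism $A\to\End_R(\FF)$. It is unital by (A2). We show that it is a quasi-isomorphism, and then that $\FF\cong\KK$.

By (A3), both $\FF$ and $\KK$ reduce to the Koszul complex $C=(\bar R\otimes E,-\xx\wedge\cdot\,)$. Also $d_\FF(\one)=-b$ and $d_\KK(\one)=-\xx$ both vanish at $x=0$. Therefore, for $\mathcal G=\FF$ or $\KK$, the map
$$r:\Hom_R(\mathcal G,\FF)\longrightarrow\FF/(x)\FF,\qquad r(\phi)=\phi(\one)|_{x=0},$$
is a chain map. Its reduction is the map $C\otimes_{\bar R}C^\vee\to C\otimes_{\bar R}\CC$ induced by evaluation at $\one$. This evaluation makes $C^\vee$ a free resolution of $\CC$, and $C$ is a bounded complex of free modules. So $\bar r$ is a quasi-isomorphism, and by Lemma \ref{lift} so is $r$.

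Take $\mathcal G=\FF$. Then $r\Phi_1(y)=m_2(y,\one)=(-1)^{|y|}y$, so $r\Phi_1$ is an isomorphism of complexes. Hence $\Phi_1$ is a quasi-isomorphism.

Now take $\mathcal G=\KK$. Since $\one$ is a cycle in $\FF/(x)\FF$, there is an even cycle $\phi\in\Hom_R(\KK,\FF)$ such that $r(\phi)$ is cohomologous to $\one$. The differential of $C\otimes_{\bar R}\CC$ is zero, so $\bar r(\bar\phi)=\one=\bar r(\id)$. Thus $\bar\phi-\id$ is a boundary in $\End_{\bar R}(C)$, and so its matrix has entries in $(x)$. It follows that $\bar\phi$ is invertible, and by Lemma \ref{lift} so is $\phi$. Conjugation by $\phi$ identifies $\End_R(\FF)$ with $\End_R(\KK)$.
\end{proof}

\section{Examples}
\subsection{Toric manifolds}
Let $L$ be a fiber in a compact toric manifold, with a bulk deformation by torus invariant cycles. In the models of \cite{FOOO2}, \cite{FOOO3}, every class of degree one is a weak bounding cochain, so $O=0$. Theorems \ref{main} and \ref{thm:mf} therefore hold with $P=W$ at every critical point. No Fano, convexity or Morse condition is needed.

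In the Fano case without bulk deformation, $W=\sum_k\rho(v_k)e^{v_k\cdot x}T^{\omega(\beta_k)}$, where the $v_k$ are the normals to the facets and the $\beta_k$ are the corresponding disc classes \cite{CO}. For trivial $\rho$ and $\xi=0$ we get $Q_{ij}=\sum_kv_{ki}v_{kj}T^{\omega(\beta_k)}$, which is the main theorem of \cite{C}.

\subsection{Monotone tori after blowing up}
A blow-up usually destroys monotonicity and the positivity of Maslov indices. We show that the Clifford algebra survives.

\begin{prop}\label{blowup}
Let $L$ be a monotone Lagrangian torus in a closed symplectic manifold $M$ of dimension $2n\ge4$, whose potential has an isolated critical point $\rho$. For every $k$ there are points $p_1,\dots,p_k\in M\setminus L$ such that Corollary \ref{cor:main}{\rm (2)} applies to $(L,\rho)$ in every sufficiently small blow-up of $M$ at these points. Up to a constant, $W_\lambda$ is the potential of $L$ in $M$.
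\end{prop}
\begin{proof}
Let $\lambda$ be the area of the Maslov index two classes in $M$. Choose $k$ disjoint Darboux balls away from $L$, and a compatible $J$ which is standard on them and generic elsewhere. Discs of Maslov index two are simple \cite{La}, as are spheres of Chern number one. None of them lies inside a ball, so they are regular \cite{MS}. They sweep out sets of dimension at most $n+1$ and $2n-2$. Hence the union $\Sigma$ of the images of stable discs of Maslov index two is a compact set of measure zero. Choose $p_i$ in the $i$-th ball and outside $\Sigma$.

Let $\pi:(\widetilde M,\widetilde J)\to(M,J)$ be the complex blow-up. For any sufficiently small sizes there is a blow-up form $\omega_1$, compatible with $\widetilde J$, which equals $\pi^*\omega$ near $L\cup\Sigma$. For $0<t<1/2$ put $\omega_t=(1-t)\pi^*\omega+t\omega_1$. This is a compatible blow-up form whose sizes are $t$ times those of $\omega_1$, and all sufficiently small sizes arise in this way.

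A non-constant stable disc in $\widetilde M$ with boundary on $L$ projects to a non-constant stable disc in $M$, of Maslov index $2j\ge2$ and area $j\lambda$. If $j\ge2$, its $\omega_t$-area is at least $2(1-t)\lambda>\lambda$. If $j=1$, it lies in $\Sigma$, and so has Maslov index two and area $\lambda$ in $\widetilde M$ as well. Thus the stable discs of area at most $\lambda$ are the same in $\widetilde M$ as in $M$. Those with $\partial\beta\ne0$ are regular and have smooth domain, so they have the same counts $n_\beta$.
\end{proof}

For the Clifford torus in $\CP^n$, the potential $Y_1+\dots+Y_n+(Y_1\cdots Y_n)^{-1}$ has the non-degenerate critical points $(\zeta,\dots,\zeta)$ with $\zeta^{n+1}=1$. After any number of such blow-ups, the torus still carries $n+1$ Floer cohomology rings $Cl(Q)$, with
$$Q=\zeta T^\lambda\begin{pmatrix}2&1&\cdots&1\\1&2&\cdots&1\\ \vdots&\vdots&\ddots&\vdots\\1&1&\cdots&2\end{pmatrix}+(\text{higher terms}).$$
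The line through two of the points has Chern number $3-n$ in the blow-up. So for $n\ge4$ and $k\ge2$ these manifolds are not semipositive.

\subsection{Tori near an exceptional divisor}
Let $M$ be any closed symplectic manifold of dimension $2n\ge4$. Fix a Darboux ball on which $J$ is standard, and blow up its center with size $\varepsilon$. We use $U(n)$-invariant K\"ahler forms which are standard outside a ball of radius $O(\sqrt\varepsilon)$. The local model is toric, with moment image $\{\ell_i\ge0,\ \sum\ell_i\ge\varepsilon\}$. Let $L$ be the fiber over $\ell_1=\dots=\ell_n=\lambda$, where $\lambda=\varepsilon/(n-1)$.

By the monotonicity lemma, the area of a stable disc which leaves the fixed ball is bounded below by a positive constant independent of small $\varepsilon$. So for small $\varepsilon$ all discs of area at most $\lambda$ lie in the local model, where $L$ is monotone. The classification in \cite{CO} gives
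$$W_\lambda=Y_1+\dots+Y_n+Y_1\cdots Y_n.$$
Its critical points are $(\zeta,\dots,\zeta)$ with $\zeta^{n-1}=-1$, and the Hessian $\zeta(\delta_{ij}-1)$ is non-degenerate. Corollary \ref{cor:main} gives $n-1$ non-degenerate Clifford algebras. This recovers the blow-up case of \cite{CW}, without the assumption that the symplectic class is rational.

\subsection{Tori near a Lagrangian three-sphere}
The cotangent bundle $T^*S^3$ contains a monotone torus $L$ whose potential, in a suitable basis and up to signs, is
$$Y_3(1+Y_1)(1+Y_2)$$
(see \cite{CPU}, \cite{Su}). Its critical locus is the curve $Y_1=Y_2=-1$. For any choice of the signs of the four terms, the critical locus has dimension at most one. Let $tL$ be the image of $L$ under multiplication by $t$ in the fibers. Sun \cite{Su} discusses the weak unobstructedness of these tori in a closed manifold, and suggests that the method of \cite{CW} should give it in the rational case.

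\begin{prop}
Let $M$ be a closed symplectic six-manifold containing a Lagrangian sphere. For small $t$, the torus $tL$ in a Weinstein neighborhood of the sphere is weakly unobstructed for every local system.
\end{prop}
\begin{proof}
Choose a generic compatible almost complex structure on $T^*S^3$ which is cylindrical outside a compact set, and let $J_t$ be its image under multiplication by $t$. For small $t$, $J_t$ is independent of $t$ on a fixed collar of the boundary of the neighborhood, and we extend it to $M$.

By the monotonicity lemma, a stable disc which crosses this collar has area bounded below independently of $t$. By the maximum principle, the discs in $T^*S^3$ with boundary on $tL$ do not reach the collar. Their least area is proportional to $t$. So for small $t$ the smallest stable discs in $M$ are exactly the Maslov index two discs in $T^*S^3$, and Corollary \ref{cor:main}(1) applies.
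\end{proof}

\subsection{Sharpness of the hypotheses}
The next two examples are $\AI$-algebras satisfying (A1)--(A3). We do not claim that they come from Lagrangian tori.

First take $s=0$ in Example \ref{ex:cubic}. Then $W$ has a non-degenerate critical point, and $\nu=a_1=a_2=a_3=\lambda$. Let $b=u+t\gamma$, with $u\in\Lambda_+\otimes V$ and $t\in\Lambda_+$. The non-scalar part of $m_0^b$ is $-2(1+t)\gamma u$, so $b$ is a weak bounding cochain only if $u=0$. In that case $m_1^b(\gamma)=2(1+t)T^{3\lambda}\one$. Hence the cohomology over $\Lambda$ vanishes for every weak bounding cochain, and $\nu>\lambda$ cannot be replaced by $\nu\ge\lambda$. When the $a_i$ are unequal, we do not know whether the bound $2a_{n-1}-a_1$ is optimal.

Next take three anticommuting generators with $e_1^2=T^\lambda$ and $e_2^2=e_3^2=0$. For any $\nu>\lambda$, put $m_0=T^\nu e_2e_3$ and $m_2(y,z)=(-1)^{|y|}yz$, and let the other operations be zero. Then $W=-T^\lambda x_1^2$ has a two-dimensional critical locus. For a chart $b=\sum b_ie_i+t\,e_1e_2e_3$, the non-scalar part of $m_0^b$ is $(T^\nu-2T^\lambda b_1t)e_2e_3$. It cannot vanish, because the leading coefficient of a non-zero product $b_1t$ is divisible by $\bar b_1=x_1$. So no bounding chart exists, however large $\nu$ is.

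\end{document}
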